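\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divergenz}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wp}[1]{W^{1,#1}(\Omega)}
\newcommand{\rand}{\partial\Omega}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\ph}{\varphi}

\title[Boundedness without iteration]{Boundedness without iteration for elliptic equations with critical growth on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B45, 35J25}
\keywords{Boundedness of solutions, critical growth, conormal boundary condition, trace inequality, differential inequality}

\begin{document}

\begin{abstract}
A theorem of Marino and Winkert says that all weak solutions of
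\begin{align}\tag{P}
  \begin{aligned}
    -\divergenz \mathcal{A}(x,u,\nabla u) &= \mathcal{B}(x,u,\nabla u) &\quad& \text{in } \Omega,\\
    \mathcal{A}(x,u,\nabla u)\cdot \nu &= \mathcal{C}(x,u) && \text{on } \rand,
  \end{aligned}
\end{align}
are bounded under $p$-structure conditions which admit critical growth both in $\Omega$ and on $\rand$. We give a short proof of the full theorem that needs neither an iteration nor a preliminary gain of integrability. The boundary term is removed by the trace inequality in $W^{1,1}$, and boundedness then follows by integrating one differential inequality. The proof also shows that $|u|\le 2k$ as soon as $k\geq 1$ and the critical Lebesgue norm of $u$ on $\{|u|>k\}$ is below a threshold determined by the data.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded Lipschitz domain in $\R^N$, $N>1$, with outer unit normal $\nu$. We consider the conormal problem
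\begin{align}\label{problem}
  \begin{aligned}
    -\divergenz \mathcal{A}(x,u,\nabla u) &= \mathcal{B}(x,u,\nabla u) &\quad& \text{in } \Omega,\\
    \mathcal{A}(x,u,\nabla u)\cdot \nu &= \mathcal{C}(x,u) && \text{on } \rand,
  \end{aligned}
\end{align}
under the hypotheses (H) of Section \ref{section_3}, in which both $\mathcal{B}$ and $\mathcal{C}$ may grow critically. Marino-Winkert \cite[Theorem 3.1]{MW} showed that the weak solutions of \eqref{problem} and their traces are bounded. The purpose of this note is to prove their theorem, with the same hypotheses, in a simpler way.

Our argument has two steps. Let $q>p$ be the critical Sobolev exponent, or a large finite number if $p\ge N$, and put $E(k)=\int_{\{u>k\}}u^q\,dx$. Testing with $(u-k)^+$ gives
\begin{align}\label{intro_1}
  \|(u-k)^+\|_q\le K E(k)^{\frac1p}\qquad\text{for all }k\ge 1.
\end{align}
No boundary integral appears here, because the trace inequality in $\Wp{1}$ turns a critical boundary term into a critical interior one. Then H\"older's inequality converts \eqref{intro_1} into
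\begin{align}\label{intro_2}
  G(t)\le K\,t\,G'(t)^{1+\frac1p-\frac1q},\qquad\text{where}\quad G(t)=\int_0^tE(1/s)\,ds.
\end{align}
Since $G'(0)=0$, one integration shows that $G$ vanishes near $0$, that is, $u$ is bounded from above.

Let us compare this with earlier proofs. The one in \cite{MW} follows the pattern known for critical equations from Trudinger \cite{Tr} and Brezis-Kato \cite{BK}. It runs one bootstrap to reach $L^r(\Omega)$ for all finite $r$, a second to reach $L^r(\rand)$, and then a Moser iteration to reach $L^\infty(\Omega)$. It also needs an interpolated trace inequality with control of the constants.

The most direct earlier proof that we know is due to Ho-Kim-Winkert-Zhang \cite[Theorem 4.1]{HKWZ}, who allow variable exponents and already avoid the passage through $L^r$. They use De Giorgi's iteration along the levels $k_*(2-2^{-n})$. Even for constant exponents, this method requires the critical embeddings in the domain and on the boundary, a comparison of truncated energies at successive levels which leads to a recursion of the type
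\begin{align*}
  Z_{n+1}\le Cb^n\left(Z_n^{1+\mu_1}+Z_n^{1+\mu_2}\right),
\end{align*}
and a convergence lemma for such recursions. We share with \cite{HKWZ} the test function, the estimate of the interior terms and the use of a small tail of $u$ as the source of smallness. In particular, the Dirichlet version of our inequality \eqref{energy} occurs in the proof of \cite[Theorem 3.1]{HKWZ}. However, we follow only the interior quantity $E$, and \eqref{intro_2} takes the place of the sequence of levels, the recursion and the convergence lemma.

The idea of deriving boundedness from a differential inequality for level sets is classical, see Hartman-Stampacchia \cite{HS} and Ladyzhenskaya-Ural'tseva \cite[Chapter II, Lemma 5.1]{LU}. Their lemma concerns inequalities of the form
\begin{align*}
  \into (u-k)^+dx\le Ck^\alpha\,|\{u>k\}|^{1+\delta},\qquad \delta>0,\quad \alpha\le 1+\delta,
\end{align*}
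whereas critical growth leads to an exponent $\alpha>1+\delta$. Recently, Buscetto-Rescigno-Softova-Tramontano \cite{BRST} applied this lemma, with a measure depending on the solution, to conormal problems with $p=2$, Morrey data, critical growth in $\Omega$ and subcritical growth on $\rand$. For this they use higher integrability of the gradient and the Adams trace inequality. Our integration of \eqref{intro_2} is modeled on the classical lemma. What we add is the choice of the measure $u^q\,dx$ and the variable $t=1/k$, which lets it work at the critical exponent with no such preparation.

The treatment of the boundary term also rests on a known device. Applying the $W^{1,1}$ trace inequality to a power of $u$ is the usual way to prove the critical trace embedding, and converting boundary integrals to interior ones is familiar in conormal problems, compare \cite[Chapter X]{LU} and Lieberman \cite{Li}. For boundedness under critical growth in settings more general than ours, we refer to Barletta-Cianchi-Marino \cite{BCM}, Ho-Winkert \cite{HW} and Ho-Kim-Winkert \cite{HKW}.

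Section \ref{section_2} lists the three textbook facts that we use, and proves an estimate for boundary integrals and a criterion for boundedness. Section \ref{section_3} contains the hypotheses, the theorem and its proof.

\section{Preliminaries}\label{section_2}

Let $1<p<\infty$ and $p'=\frac{p}{p-1}$. We write $\|\cdot\|_r$ and $\|\cdot\|_{r,\rand}$ for the norms of $L^r(\Omega)$ and $L^r(\rand)$, the latter with respect to the surface measure $\sigma$, and $\|u\|_{1,p}^p=\|\nabla u\|_p^p+\|u\|_p^p$. Boundary values are always traces. As in \cite{MW}, $u\in L^r(\close)$ means that $u\in L^r(\Omega)$ and that its trace lies in $L^r(\rand)$. For $p<N$ the critical exponents are
\begin{align*}
  p^*=\frac{Np}{N-p},\qquad p_*=\frac{(N-1)p}{N-p},
\end{align*}
and they are linked by
\begin{align}\label{identity}
  (p_*-1)p'=p^*.
\end{align}
We set $s^+=\max\{s,0\}$ and, for a given function $u$, $A_k=\{x\in\Omega: u(x)>k\}$.

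The following standard facts will be used.
\begin{enumerate}
  \item[(F1)] \emph{Sobolev inequality} \cite{Ad}. Let $p\le q<\infty$, with $q\le p^*$ if $p<N$. Then $\|v\|_q\le c_\Omega\|v\|_{1,p}$ for all $v\in\Wp{p}$.
  \item[(F2)] \emph{Trace inequality} \cite[Section 4.3]{EG}. For all $v\in\Wp{1}$,
  \begin{align*}
    \int_{\rand}|v|\,d\sigma\le c_{\rand}\into\left(|\nabla v|+|v|\right)dx.
  \end{align*}
  \item[(F3)] \emph{Chain rule} \cite[Theorem 7.8]{GT}. If $f:\R\to\R$ is Lipschitz and piecewise $C^1$, and $u\in\Wp{p}$, then $f(u)\in\Wp{p}$ and $\nabla f(u)=f'(u)\nabla u$. The product is read as $0$ where the value of $u$ is a corner of $f$.
\end{enumerate}
In (F3), the trace of $f(u)$ is $f$ applied to the trace of $u$. Indeed, if $u_n\in C^1(\close)$ and $u_n\to u$ in $\Wp{p}$, then $f(u_n)\rightharpoonup f(u)$ in $\Wp{p}$, and the identity passes to the limit because the trace map is linear and continuous.

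The first proposition moves a boundary integral into the domain without leaving the level set.

\begin{proposition}\label{proposition_boundary}
Let $u\in\Wp{p}$, $k>0$ and $r>1$. Then
\begin{align*}
  \int_{\rand}|u|^{r-1}(u-k)^+d\sigma\le c_{\rand}\int_{A_k}\left(r\,u^{r-1}|\nabla u|+u^r\right)dx.
\end{align*}
\end{proposition}

\begin{proof}
Put $f(s)=\max\{s,k\}^r-k^r$, so that $|s|^{r-1}(s-k)^+\le f(s)$ for all $s\in\R$. For $h>0$, by (F3), the function $v=\min\{f(u),h\}$ lies in $\Wp{p}\subset\Wp{1}$. Almost everywhere on $A_k$ we have $0\le v\le u^r$ and $|\nabla v|\le ru^{r-1}|\nabla u|$, while $v$ and $\nabla v$ vanish a.e.\ outside $A_k$. Apply (F2) to $v$ and let $h\to\infty$, using monotone convergence on $\rand$.
\end{proof}

The second proposition replaces the iteration. It concerns only the distribution of the values of $u$.

\begin{proposition}\label{proposition_criterion}
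Let $1<p<q<\infty$ and $K>0$. There is $\eta=\eta(p,q,K)>0$ with the following property. If $u\in L^q(\Omega)$, $E(k)=\int_{A_k}u^q\,dx$ and
\begin{align}\label{tail}
  \|(u-k)^+\|_q\le KE(k)^{\frac1p}\qquad\text{for all }k\ge1,
\end{align}
then $u\le 2k$ a.e.\ in $\Omega$ for every $k\ge 1$ with $E(k)<\eta$.
\end{proposition}

\begin{proof}
Let $\delta=\frac1p-\frac1q>0$ and $\theta=\frac{\delta}{1+\delta}$. Since $E$ is bounded and nonincreasing, the function $G(t)=\int_0^tE(1/s)\,ds$ is Lipschitz and satisfies $G'(t)=E(1/t)$ a.e.\ and $G(t)\le tE(1/t)$. By Fubini's theorem,
\begin{align}\label{fubini}
  G(t)=\int_{A_{1/t}}u^q\left(t-\frac1u\right)dx=t\int_{A_{1/t}}u^{q-1}\left(u-\frac1t\right)dx.
\end{align}
Hence H\"older's inequality and \eqref{tail} give, for a.a.\ $t\in(0,1]$,
\begin{align}\label{ode}
  G(t)\le t\,E(1/t)^{1-\frac1q}\,\|(u-1/t)^+\|_q\le K\,t\,G'(t)^{1+\delta}.
\end{align}

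Suppose that $k\ge1$ and that $A_{2k}$ has positive measure. By \eqref{fubini}, $G$ is positive on $\left[\frac1{2k},\frac1k\right]$, so $G^\theta$ is Lipschitz on this interval. As $1-\theta=\frac{1}{1+\delta}$, inequality \eqref{ode} says that
\begin{align*}
  (G^\theta)'=\theta\,G^{\theta-1}G'\ge\theta\,(Kt)^{\theta-1}
\end{align*}
a.e.\ there. Integrating over the interval, we find
\begin{align*}
  k^{-\theta}E(k)^\theta\ge G(1/k)^\theta\ge K^{\theta-1}\left(1-2^{-\theta}\right)k^{-\theta}.
\end{align*}
The factor $k^{-\theta}$ cancels, and so $E(k)\ge\eta:=\left[K^{\theta-1}(1-2^{-\theta})\right]^{1/\theta}$. This is the contrapositive of the assertion.
\end{proof}

\section{A priori bounds via a differential inequality}\label{section_3}

We work under the hypotheses of \cite{MW}.

\begin{enumerate}
  \item[(H)] The maps $\mathcal{A}:\Omega\times\R\times\R^N\to\R^N$, $\mathcal{B}:\Omega\times\R\times\R^N\to\R$ and $\mathcal{C}:\rand\times\R\to\R$ are of Carath\'eodory type, and there are positive constants $a_1,\dots,a_6$, $b_1,b_2,b_3$, $c_1,c_2$ such that
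  \begin{align*}
    \text{(H1)}\quad & |\mathcal{A}(x,s,\xi)|\le a_1|\xi|^{p-1}+a_2|s|^{q_1\frac{p-1}{p}}+a_3,\\
    \text{(H2)}\quad & \mathcal{A}(x,s,\xi)\cdot\xi\ge a_4|\xi|^p-a_5|s|^{q_1}-a_6,\\
    \text{(H3)}\quad & |\mathcal{B}(x,s,\xi)|\le b_1|\xi|^{p\frac{q_1-1}{q_1}}+b_2|s|^{q_1-1}+b_3,\\
    \text{(H4)}\quad & |\mathcal{C}(x,s)|\le c_1|s|^{q_2-1}+c_2
  \end{align*}
  for all $s\in\R$, all $\xi\in\R^N$ and a.a.\ $x\in\Omega$ (a.a.\ $x\in\rand$ in (H4)). Here $1<p<\infty$ and $q_1,q_2\in[p,\infty)$, with $q_1\le p^*$ and $q_2\le p_*$ if $p<N$.
\end{enumerate}

By a weak solution of \eqref{problem} we mean $u\in\Wp{p}$ such that
\begin{align}\label{weak}
  \into\mathcal{A}(x,u,\nabla u)\cdot\nabla\ph\,dx=\into\mathcal{B}(x,u,\nabla u)\ph\,dx+\int_{\rand}\mathcal{C}(x,u)\ph\,d\sigma
\end{align}
for every $\ph\in\Wp{p}$. By the data we mean $\Omega$ together with the constants and exponents in (H).

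One exponent will serve for all terms. Put $q=p^*$ if $p<N$, and $q=1+\max\{q_1,(q_2-1)p'\}$ if $p\ge N$. Then (F1) applies to $q$. Moreover, by \eqref{identity} and $q_2\ge p$,
\begin{align}\label{exponents}
  p<q,\qquad q_1\le q,\qquad q_2\le(q_2-1)p'\le q.
\end{align}

The first assertion of the following theorem is \cite[Theorem 3.1]{MW}. The second specifies how the bound depends on $u$.

\begin{theorem}\label{main_theorem}
Assume \textup{(H)} on a bounded Lipschitz domain $\Omega\subset\R^N$, $N>1$, and let $u\in\Wp{p}$ be a weak solution of \eqref{problem}. Then $u\in L^r(\close)$ for all $1\le r\le\infty$. More precisely, there is $\eta>0$, depending only on the data, such that
\begin{align*}
  \|u\|_\infty\le 2k\qquad\text{and}\qquad\|u\|_{\infty,\rand}\le 2k
\end{align*}
whenever
\begin{align}\label{smallness}
  k\ge1\qquad\text{and}\qquad\int_{\{x\in\Omega:\,|u(x)|>k\}}|u|^q\,dx<\eta.
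\end{align}
\end{theorem}

\begin{proof}
The constants $M_1$, $M_2$ and $K$ below depend only on the data.

\smallskip
{\bf Part I: $u$ satisfies \eqref{tail}}

Fix $k\ge1$ and consider the finite numbers
\begin{align*}
  D=\int_{A_k}|\nabla u|^pdx,\qquad E=E(k)=\int_{A_k}u^q\,dx.
\end{align*}
Since $u>1$ on $A_k$, we have $\int_{A_k}u^m\,dx\le E$ for all $0\le m\le q$, in particular for the exponents in \eqref{exponents}. We take $\ph=(u-k)^+$ in \eqref{weak} and note that $0\le\ph\le u$ on $A_k$. By (H2),
\begin{align*}
  \into\mathcal{A}(x,u,\nabla u)\cdot\nabla\ph\,dx\ge a_4D-(a_5+a_6)E.
\end{align*}
By (H3) and H\"older's inequality,
\begin{align*}
  \into\mathcal{B}(x,u,\nabla u)\ph\,dx\le b_1D^{1-\frac1{q_1}}E^{\frac1{q_1}}+(b_2+b_3)E.
\end{align*}
By (H4), Proposition \ref{proposition_boundary} with $r=q_2$, H\"older's inequality and $(q_2-1)p'\le q$,
\begin{align*}
  \int_{\rand}\mathcal{C}(x,u)\ph\,d\sigma
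  &\le(c_1+c_2)\int_{\rand}|u|^{q_2-1}(u-k)^+d\sigma\\
  &\le(c_1+c_2)\,c_{\rand}\left(q_2D^{\frac1p}E^{1-\frac1p}+E\right).
\end{align*}
Inserting these three estimates in \eqref{weak} and using Young's inequality, we obtain
\begin{align}\label{energy}
  D\le M_1\left(D^{1-\frac1{q_1}}E^{\frac1{q_1}}+D^{\frac1p}E^{1-\frac1p}+E\right)\le\frac12D+M_2E.
\end{align}
Thus $D\le 2M_2E$, and (F1) yields
\begin{align*}
  \|(u-k)^+\|_q\le c_\Omega(D+E)^{\frac1p}\le KE^{\frac1p},\qquad K=c_\Omega(2M_2+1)^{\frac1p}.
\end{align*}

\smallskip
{\bf Part II: $u\in L^\infty(\close)$}

Let $\eta=\eta(p,q,K)$ be given by Proposition \ref{proposition_criterion}. Since $u\in L^q(\Omega)$, condition \eqref{smallness} holds for all large $k$. For any $k$ satisfying it, Part I and Proposition \ref{proposition_criterion} give $(u-2k)^+=0$ a.e.\ in $\Omega$. The trace of this function vanishes too, so $u\le2k$ a.e.\ in $\Omega$ and $\sigma$-a.e.\ on $\rand$.

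The function $-u$ is a weak solution of \eqref{problem} for the maps $-\mathcal{A}(x,-s,-\xi)$, $-\mathcal{B}(x,-s,-\xi)$ and $-\mathcal{C}(x,-s)$, which satisfy (H) with the same constants. Hence $-u\le2k$ in $\Omega$ and on $\rand$ as well. Finally, $\Omega$ and $\rand$ have finite measure, so $u\in L^r(\close)$ also for every finite $r$.
\end{proof}

\begin{remark}
For any $r>q$, the integral in \eqref{smallness} is at most $k^{q-r}\|u\|_r^r$. Therefore
\begin{align*}
  \max\left\{\|u\|_\infty,\|u\|_{\infty,\rand}\right\}\le2\max\left\{1,\left(\eta^{-1}\|u\|_r^r\right)^{\frac1{r-q}}\right\}.
\end{align*}
In \cite[Remark 3.3]{MW} the bound is said to depend on two supercritical norms, one in $\Omega$ and one on $\rand$. The estimate above needs only the first.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} R.\,A. Adams, \emph{Sobolev Spaces}, Academic Press, New York, 1975.

\bibitem{BCM} G. Barletta, A. Cianchi, G. Marino, \emph{Boundedness of solutions to Dirichlet, Neumann and Robin problems for elliptic equations in Orlicz spaces}, arXiv:2207.07323.

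\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. (9) {\bf 58} (1979), 137--151.

\bibitem{BRST} A.\,F. Buscetto, R. Rescigno, L.\,G. Softova, S. Tramontano, \emph{Conormal problem for a kind of nonlinear elliptic equations}, arXiv:2608.08289.

\bibitem{EG} L.\,C. Evans, R.\,F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{GT} D. Gilbarg, N.\,S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HS} P. Hartman, G. Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. {\bf 115} (1966), 271--310.

\bibitem{HKW} K. Ho, Y.-H. Kim, P. Winkert, \emph{H\"older regularity for logarithmic double phase problems}, arXiv:2607.16749.

\bibitem{HKWZ} K. Ho, Y.-H. Kim, P. Winkert, C. Zhang, \emph{The boundedness and H\"older continuity of weak solutions to elliptic equations involving variable exponents and critical growth}, J. Differential Equations {\bf 313} (2022), 503--532; arXiv:2010.15098.

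\bibitem{HW} K. Ho, P. Winkert, \emph{New embedding results for double phase problems with variable exponents and a priori bounds for corresponding generalized double phase problems}, arXiv:2208.00504.

\bibitem{LU} O.\,A. Ladyzhenskaya, N.\,N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{Li} G.\,M. Lieberman, \emph{The conormal derivative problem for elliptic equations of variational type}, J. Differential Equations {\bf 49} (1983), 218--257.

\bibitem{MW} G. Marino, P. Winkert, \emph{Moser iteration applied to elliptic equations with critical growth on the boundary}, Nonlinear Anal. {\bf 180} (2019), 154--169; arXiv:1805.01154.

\bibitem{Tr} N.\,S. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa (3) {\bf 22} (1968), 265--274.

\end{thebibliography}

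\end{document}
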